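# Symmetric quasi-hereditary envelopes: a short proof, and the removal of rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazorchuk and Miemietz proved that every finite-dimensional algebra is an idempotent subquotient of a symmetric quasi-hereditary algebra, and that every rigid symmetric algebra is a centralizer subalgebra of one. We give a short, self-contained proof, including their statements on opposite orders, Borel subalgebras and triangular decompositions. A separate extremal argument shows that rigidity is unnecessary. This answers the question that motivated their paper.

## 1. Introduction

We work over an algebraically closed field $K$. Dlab and Ringel [DR] showed that every finite-dimensional algebra is a centralizer subalgebra $e\Lambda e$ of a quasi-hereditary algebra $\Lambda$. Mazorchuk and Miemietz [MM] asked whether $\Lambda$ can be chosen symmetric when the given algebra is symmetric. Here $\Lambda$ may be infinite-dimensional, but its indecomposable projective and injective modules must be finite-dimensional.

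Call $\Lambda$ an *envelope* if:

* it is symmetric;
* it is quasi-hereditary for two opposite orders;
* it has a subalgebra $U$ that is a strong $\Delta$-subalgebra for the first order and a strong exact Borel subalgebra for the second.

An envelope has a *triangular decomposition* if it also has a subalgebra $L$ playing the reverse roles, and multiplication gives $U\otimes_\Sigma L\cong\Lambda\cong L\otimes_\Sigma U$ over the semisimple algebra $\Sigma=U\cap L$. The remaining definitions are in Section 2.

**Theorem A** (Mazorchuk–Miemietz). *Let $A$ be a finite-dimensional algebra.*

*(a) There are an envelope $\Lambda$ and idempotents $e\in\Lambda$, $f\in e\Lambda e$ with $A\cong e\Lambda e/e\Lambda f\Lambda e$. If $A$ is positively graded, $\Lambda$ can be chosen to have a triangular decomposition.*

*(b) If $A$ is symmetric and rigid, or more generally symmetric with a self-dual filtration, then $A\cong e\Lambda e$ for an envelope $\Lambda$. If the filtration comes from a positive grading, $\Lambda$ can be chosen to have a triangular decomposition.*

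To my knowledge this is the best previous result on the question, and [MM] contains its only previous proof. This paper contributes a simpler proof of Theorem A, and the following new theorem.

**Theorem B.** *Every finite-dimensional symmetric algebra without simple blocks has a self-dual filtration. Consequently, every finite-dimensional symmetric algebra is isomorphic to $e\Lambda e$ for an envelope $\Lambda$.*

### What is simplified

In [MM], part (b) is proved using an infinite matrix algebra. Part (a) uses a second algebra, the trivial extension of such a matrix algebra, and needs a second proof of quasi-heredity. That proof involves costandard modules, a refined order and a case analysis of Loewy lengths. Further arguments treat the opposite order and the right standard modules. The triangular decompositions are then deduced from theorems of König.

We make two changes.

1. **We take the trivial extension first.** The trivial extension of a finite-dimensional algebra has a self-dual filtration, given by formula (4) below. So (a) follows from (b), and the analysis of the second algebra disappears.
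2. **We start from the triangular factorization.** It can be read off from the matrix entries, in formula (3), even without a grading. It gives quasi-heredity for both orders and on both sides, together with the Borel and $\Delta$-subalgebras.

The matrix algebra and its trace form are due to [MM], building on [DR]. The idea of enlarging $A$ and using a trivial extension is also in [MM]. The principle that triangular factorizations give highest weight structures is well known; see [HN, K, BT, BS, DS, CDK]. We prove the version we need.

No result of these papers is used. We rely only on textbook facts about finite-dimensional algebras, chiefly Wedderburn's theorem that the radical has a semisimple complement. Theorem A is proved in Sections 3 and 4. Section 5 is needed only for Theorem B.

## 2. Definitions

An algebra is *symmetric* if it has a linear form $\tau$ such that $(x,y)\mapsto\tau(xy)$ is symmetric and nondegenerate. We write $\perp$ for orthogonal complements under this pairing.

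**Filtrations.** A *filtration of length $N$* of a finite-dimensional algebra $B$ is a decreasing chain of ideals $(F_n)_{n\in\mathbb Z}$, with repetitions allowed, such that
$$F_n=B\ \ (n\le0),\qquad F_1=\operatorname{rad}B,\qquad F_N=0,\qquad F_aF_b\subseteq F_{a+b}\ \ (a,b\in\mathbb Z).$$
The powers of the radical form a filtration. A *positive grading* $B=\bigoplus_{n\geq0}B_n$, by which we mean one with $B_0$ semisimple, gives the filtration $F_n=B_{\ge n}$.

If $B$ is symmetric, the filtration is *self-dual* if $F_n^\perp=F_{N-n}$ for all $n$. This is the pairing hypothesis of [MM]. The algebra $B$ is *rigid* if the radical and socle series of ${}_BB$ coincide.

**Infinite algebras.** We consider algebras $\Lambda=\bigoplus_{i,j\in\mathbb Z}\Lambda_{ij}$, where $\Lambda_{ij}=e_i\Lambda e_j$ for orthogonal idempotents $e_i$, and all $\Lambda e_i$ and $e_i\Lambda$ are finite-dimensional. Modules satisfy $M=\bigoplus e_iM$.

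Each $\Lambda$ comes with a *diagonal* $\Sigma=\bigoplus\Sigma_k$. This means that $\Sigma_k$ is a semisimple unital subalgebra of $\Lambda_{kk}$, and that restriction identifies the simple $\Lambda$-modules with the simple $\Sigma$-modules. Each simple module is therefore supported at one index $k$, its *level*. The *first order* compares simple modules by level, and the *second order* is its opposite. We give definitions for the first order; for the second, negate all indices.

**Quasi-heredity.** Put
$$H_k=\sum_{l\ge k}\Lambda e_l\Lambda,\qquad \Delta_k=\Lambda e_k/H_{k+1}e_k,\qquad \Delta'_k=e_k\Lambda/e_kH_{k+1}.$$
We call $\Lambda$ *quasi-hereditary* if $(H_k)$ is a heredity chain: for every $k$, we have $e_k(\Lambda/H_{k+1})e_k=\Sigma_k$, and multiplication gives an isomorphism
$$\Delta_k\otimes_{\Sigma_k}\Delta'_k\ \cong\ H_k/H_{k+1}.$$
The left and right *standard modules* of level $k$ are the indecomposable summands of $\Delta_k$ and $\Delta'_k$.

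This implies the module-theoretic formulation used in [MM]. Indeed, the modules $H_ke_j$, $k\ge j$, form a finite filtration of $\Lambda e_j$. Its top factor is $\Delta_j$, and the other factors $\Delta_k\otimes_{\Sigma_k}\Delta'_ke_j$ are direct sums of standard modules of level $k>j$. Since $e_k\Delta_k=\Sigma_k$ and $e_l\Delta_k=0$ for $l>k$, a standard module of level $k$ has simple top of level $k$ and all other composition factors of lower level. The same holds on the right.

**Subalgebras.** A $\Sigma$-sub-bimodule $X\subseteq\Lambda$ is *upper triangular* if $X_{kk}=\Sigma_k$ for all $k$ and $X_{ij}=0$ for $i>j$. *Lower triangular* is defined likewise. A triangular subalgebra is directed and has the same simple modules as $\Lambda$.

Following [K], a lower triangular subalgebra $L$ is a *strong exact Borel subalgebra* if $\Lambda\otimes_L-$ is exact and sends simple modules to the corresponding standard modules. An upper triangular subalgebra $U$ is a *strong $\Delta$-subalgebra* if $-\otimes_U\Lambda$ has the same properties for right modules.

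## 3. The envelope of a filtered algebra

**Lemma 1.** *Let $U,L\subseteq\Lambda$ be upper and lower triangular, respectively, and suppose that multiplication $U\otimes_\Sigma L\to\Lambda$ is bijective. If $U$ is a subalgebra, then $\Lambda$ is quasi-hereditary with strong $\Delta$-subalgebra $U$. If $L$ is a subalgebra, then $\Lambda$ is quasi-hereditary with strong exact Borel subalgebra $L$.*

*Proof.* Passing to $\Lambda^{\mathrm{op}}$ interchanges the two statements, so assume that $U$ is a subalgebra. By triangularity,
$$\Lambda e_k\Lambda=ULe_k\Lambda\subseteq\sum_{l\ge k}Ue_l\Lambda=\sum_{l\ge k}Ue_lUL\subseteq\sum_{l\ge k}Ue_lL .$$
Hence
$$H_k=\bigoplus_{l\ge k}Ue_l\otimes_{\Sigma_l}e_lL,\qquad\text{so}\qquad H_k/H_{k+1}\cong Ue_k\otimes_{\Sigma_k}e_kL. \tag{1}$$
Multiplying by $e_k$ on one or both sides gives $\Delta_k\cong Ue_k$, $\Delta'_k\cong e_kL$ and $e_k(\Lambda/H_{k+1})e_k=\Sigma_k$. Thus (1) says that $\Lambda$ is quasi-hereditary.

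The functor $-\otimes_U\Lambda\cong-\otimes_\Sigma L$ is exact because $\Sigma$ is semisimple. It sends the right $U$-module $\Sigma_k=e_kU/\sum_{l>k}e_kUe_l$ to $e_k\Lambda/\sum_{l>k}e_kUe_l\Lambda$, which is $\Delta'_k$ by (1). Multiplying on the left by primitive idempotents of $\Sigma_k$ shows that it sends simple modules to the corresponding standard modules. ∎

**Proposition 2.** *Let $B$ be a finite-dimensional symmetric algebra with a self-dual filtration $(F_n)$ of length $N$. Then*
$$\Lambda=\bigoplus_{i,j\in\mathbb Z}\Lambda_{ij},\qquad \Lambda_{ij}=F_{i-j}/F_{i-j+N}, \tag{2}$$
*with matrix multiplication, is an envelope with $e_0\Lambda e_0=B$. It has a triangular decomposition if the filtration comes from a positive grading.*

*Proof.* The multiplication is well defined because $F_aF_b\subseteq F_{a+b}$. We have $\Lambda_{ii}=B$, with identity $e_i$, and $\Lambda_{ij}=0$ for $|i-j|\ge N$.

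*Symmetry.* For $n=i-j\ge0$ we have $\Lambda_{ij}=F_n$ and $\Lambda_{ji}=B/F_{N-n}=B/F_n^\perp$. The form $\tau$ of $B$ pairs these spaces perfectly. So $x\mapsto\sum_i\tau(x_{ii})$ makes $\Lambda$ symmetric.

*The diagonal.* Write $B=S\oplus F_1$ with $S$ a semisimple subalgebra, and let $\Sigma_k=S\subseteq\Lambda_{kk}$. If a simple module $M$ were supported at two indices $i\ne j$, then $e_iM=\Lambda_{ij}\Lambda_{ji}e_iM\subseteq F_1e_iM$. This is impossible because $F_1$ is nilpotent. So the simple $\Lambda$-modules are the simple $B$-modules placed at one index, and $\Sigma$ is a diagonal.

*The factorization.* All $S$-bimodules are semisimple, so we can choose $S$-bimodules $B_n$ with $F_n=B_n\oplus F_{n+1}$ and $B_0=S$. In the graded case, take $S$ and the $B_n$ to be the homogeneous components. Note that $B_n=0$ for $n<0$. Define $U,L\subseteq\Lambda$ by
$$U_{ij}=\begin{cases}S,&0\le j-i<N,\\0,&\text{otherwise},\end{cases}\qquad\qquad L_{ij}=B_{i-j}.$$
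Then $U$ is an upper triangular subalgebra, and $L$ is lower triangular. In the graded case $L$ is a subalgebra too. By (2),
$$\Lambda_{ij}=\bigoplus_{s=0}^{N-1}B_{i-j+s},\qquad U_{i,i+s}\otimes_SL_{i+s,j}\ \cong\ B_{i-j+s}\ \cong\ L_{i,j-s}\otimes_SU_{j-s,j}. \tag{3}$$
The two isomorphisms are the multiplication maps $S\otimes_SB_n\cong B_n\cong B_n\otimes_SS$. Therefore
$$U\otimes_\Sigma L\ \cong\ \Lambda\ \cong\ L\otimes_\Sigma U.$$
Apply Lemma 1 to the first factorization. Then negate all indices, which interchanges upper and lower triangular, and apply it to the second. This gives all the remaining assertions. ∎

Symmetry and self-duality were used only to show that $\Lambda$ is symmetric. The other conclusions hold for any finite-dimensional algebra with a filtration.

## 4. Proof of Theorem A

**Part (b).** By Proposition 2, it suffices to show that the radical filtration of a rigid symmetric algebra $A$ is self-dual. For any ideal $I$, nondegeneracy gives $I^\perp=\{x:Ix=0\}$. So, for $J=\operatorname{rad}A$, the ideal $(J^n)^\perp$ is the $n$-th socle of ${}_AA$. Rigidity says that this equals $J^{N-n}$, where $N$ is the Loewy length.

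**Part (a).** Put
$$C=\begin{pmatrix}A&A\\0&A\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad B=C\oplus C^*.$$
Here $B$ is the trivial extension of $C$: the dual space $C^*$ is an ideal of square zero, and $(c\varphi c')(x)=\varphi(c'xc)$. The form $\tau(c+\varphi)=\varphi(1)$ makes $B$ symmetric, since
$$\tau\big((c+\varphi)(c'+\varphi')\big)=\varphi'(c)+\varphi(c').$$

*We have $B/BfB\cong A$.* If $x\in C$ is killed by every form in $CfC^*$, then $xCf=0$. As $Cf$ contains the matrix units $E_{12}$ and $E_{22}$, this forces $x=0$. Hence $CfC^*=C^*$, and $B/BfB=C/CfC\cong A$.

*The algebra $B$ has a self-dual filtration.* Take any filtration $(I_n)$ of $C$, for instance the radical filtration, and choose $N$ with $I_{N-1}=0$. Write $I^\circ\subseteq C^*$ for the space of forms vanishing on $I$, and put
$$F_n=I_n\oplus I_{N-n}^{\,\circ}. \tag{4}$$
Then $F_n=B$ for $n\le0$, $F_1=\operatorname{rad}C\oplus C^*=\operatorname{rad}B$, and $F_N=0$. The inclusion $I_{N-a-b}I_a\subseteq I_{N-b}$ gives $I_aI_{N-b}^{\,\circ}\subseteq I_{N-a-b}^{\,\circ}$, and likewise on the other side. Hence $F_aF_b\subseteq F_{a+b}$. Finally,
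$$F_n^\perp=I_{N-n}\oplus I_n^{\,\circ}=F_{N-n}.$$

Proposition 2 now gives an envelope $\Lambda$ with $e\Lambda e=B$, where $e=e_0$. Thus $e\Lambda e/e\Lambda f\Lambda e=B/BfB\cong A$.

If $A$ is positively graded, grade $C$ positively by $C_n=\left(\begin{smallmatrix}A_n&A_{n-1}\\0&A_n\end{smallmatrix}\right)$ and take $I_n=C_{\ge n}$. Then (4) comes from the positive grading $B_n=C_n\oplus(C_{N-1-n})^*$, so $\Lambda$ has a triangular decomposition. ∎

## 5. Removing rigidity: proof of Theorem B

Let $B$ be symmetric without simple blocks. Put $J=\operatorname{rad}B$ and fix $m$ with $J^m=0$. We first note that
$$J^\perp\subseteq J. \tag{5}$$
Indeed, $J^\perp$ is the left socle of $B$. A simple left ideal not contained in $J$ would be a direct summand of $B$. It would then be projective and injective, and its block would be simple.

We assign weights to a basis of $J$, make them as large as possible, and show that maximality forces self-duality.

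**Step 1: a maximal weighting.** Consider pairs $(X,w)$, where $X$ is a basis of $J$ and $w\colon X\to[1/m,1]$ is a function. A *word* is a nonempty sequence $x_1,\dots,x_p$ in $X$. Its *weight* is $\sum w(x_i)$, and its *ideal* is $Bx_1Bx_2\cdots Bx_pB$. Call the word *nonzero* if its ideal is nonzero; this forces $p<m$.

Call $(X,w)$ *admissible* if every nonzero word has weight at most $1$. For example, the constant function $1/m$ is admissible on any basis.

For a fixed ordered basis, the admissible functions form a polytope in $[1/m,1]^{\dim J}$. It is cut out by some of the finitely many inequalities $w_{i_1}+\dots+w_{i_p}\le1$ with $p<m$. So only finitely many polytopes occur as the basis varies, and all have rational vertices. Hence the *total weight* $\sum_{x\in X}w(x)$ attains its maximum over all admissible pairs at a pair $(X,w)$ with rational weights. Let $d$ be a common denominator of these weights.

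For $n\ge1$, let $F_n$ be the sum of the ideals of all words of weight at least $n/d$. For $n\le0$, put $F_n=B$. Then $F_1=J$, concatenation of words gives $F_aF_b\subseteq F_{a+b}$, and admissibility gives $F_{d+1}=0$. So $(F_n)$ is a filtration of length $N=d+1$.

**Step 2: the consequence of maximality.** We claim that
$$J\cap F_{N-n}^\perp=F_n\qquad(1\le n\le d). \tag{6}$$
The inclusion $\supseteq$ follows from $F_nF_{N-n}=0$. Suppose that some $x\in J\cap F_{N-n}^\perp$ does not lie in $F_n$.

For $0\ne y\in J$, put $v(y)=\max\{a/d:y\in F_a\}$. This lies in $[1/m,1]$, since $X\subseteq F_{\lceil d/m\rceil}$ and $F_{d+1}=0$. By assumption, $v(x)\le(n-1)/d$.

By lifting bases of the quotients $F_a/F_{a+1}$, choose a basis $Y$ of $J$ that contains $x$ and contains a basis of every $F_a$ with $a\geq1$. The pair $(Y,v)$ is admissible, because the ideal of a word of weight $W$ lies in $F_{dW}$. Its total weight is
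$$\frac1d\sum_{a\ge1}\dim F_a\ \ge\ \frac1d\sum_{a\ge1}\#\{x'\in X:w(x')\ge a/d\}=\sum_{x'\in X}w(x').$$
So $(Y,v)$ also has maximal total weight.

Now take a nonzero word $y_1,\dots,y_p$ in $Y$ that contains $x$, and let $W$ be its weight. The form $\tau$ does not vanish on any nonzero ideal, so $\tau(b_0y_1b_1\cdots y_pb_p)\ne0$ for some $b_i\in B$. Rotating one occurrence of $x$ to the front, we obtain
$$\tau(xz)\ne0\qquad\text{for some }z\in F_{d(W-v(x))}.$$
Since $x\in F_{N-n}^\perp$, the integer $d(W-v(x))$ is at most $N-n-1=d-n$. Therefore
$$W\le\frac{d-n}{d}+\frac{n-1}{d}=1-\frac1d .$$

A nonzero word contains $x$ fewer than $m$ times. We can therefore increase the weight of $x$ by $1/(md)$, leaving the other weights on $Y$ unchanged, and the pair remains admissible. This contradicts maximality and proves (6).

**Step 3: self-duality.** Taking $n=d$ in (6) and using (5) gives $F_d=J^\perp$. For $1\le n\le d$ we then have $F_{N-n}\supseteq F_d=J^\perp$, so $F_{N-n}^\perp\subseteq J$. Thus (6) reads $F_{N-n}^\perp=F_n$. For all other $n$, this equality says $0^\perp=B$ or $B^\perp=0$. The filtration is self-dual.

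Finally, an arbitrary symmetric algebra is the product of a semisimple algebra and a symmetric algebra without simple blocks. The first factor has a self-dual filtration of length $1$. Apply Proposition 2 to each factor and take the product of the two envelopes. ∎

**Example.** The symmetric algebra $K[x,y]/(xy,\,x^3-y^2)$ has Loewy length $4$ and is not rigid: $y$ lies in the second socle but not in $J^2$. Give the basis $1,x,y,x^2,x^3$ the degrees $0,2,3,4,6$. The resulting filtration is self-dual of length $7$. Here $F_1=F_2$, which illustrates why we allow repeated terms.
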